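\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{lmodern, microtype, enumerate, fullpage}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand*{\Y}{\mathrm{Y}}
\renewcommand*{\H}{\mathrm{H}}
\newcommand*{\bk}{\boldsymbol{k}}
\newcommand*{\bL}{\boldsymbol{\Lambda}}
\newcommand*{\Sn}{\mathfrak{S}_n}
\newcommand*{\m}{\mathfrak{m}}
\newcommand*{\cF}{\mathcal{F}}

\title{Yokonuma--Hecke relations are quiver Hecke relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rostam's theorem identifying cyclotomic Yokonuma--Hecke algebras of type A with cyclotomic quiver Hecke algebras. Over a ring of power series, the commutation and quadratic relations of the two presentations define the same algebra, and in that algebra the two sets of braid relators differ by invertible factors. The proof gives explicit inverse isomorphisms and covers the degenerate case. The theorem of Brundan and Kleshchev is not used, and comes out as a special case.
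\end{abstract}

\section*{Introduction}

Cyclotomic Hecke algebras of type A were introduced by Ariki and Koike \cite{ArKo}, and their presentation shows no trace of a grading. Quiver Hecke algebras, due to Khovanov and Lauda \cite{KhLau} and Rouquier \cite{Rou}, come from the categorification of quantum groups and are graded by construction. Brundan and Kleshchev \cite{BrKl} and Rouquier \cite{Rou} discovered that the former are cyclotomic quotients of the latter. The graded representation theory of Hecke algebras rests on this fact.

Yokonuma--Hecke algebras \cite{Yo} have additional commuting generators of a finite order $d$. Their affine and cyclotomic versions were studied by Chlouveraki and Poulain d'Andecy \cite{ChPA}. Rostam \cite[Theorem 4.1]{Ro} showed that the cyclotomic ones are again cyclotomic quiver Hecke algebras, the quiver now having $d$ identical components. For $d=1$ this is the theorem of \cite{BrKl}.

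The known proofs of such isomorphisms are of two kinds. In the first, one writes down two substitutions and verifies all the relations in both directions, distinguishing cases according to the residues. This is the method of \cite{BrKl}. Rostam reuses those computations when the residues lie in one component and adds the remaining cases, and Cui \cite{Cu} treats affine Yokonuma--Hecke algebras in the same way. Rostam's second proof \cite[\S 6]{Ro} combines \cite{BrKl} with the matrix decomposition of \cite{JaPA, PA}.

In proofs of the second kind, one embeds the two affine algebras in a common algebra and compares the images. Rouquier \cite[\S 3.2]{Rou} and Webster \cite{We} do so for $d=1$ through faithful polynomial representations. The short proof of Kong and Li \cite{KoLi}, also for $d=1$, is the closest to ours. It starts from the Bernstein basis and from Lusztig's braid relations for intertwiners \cite{Lu}, and obtains two presentations of an intermediate algebra by means of bases indexed by the symmetric group. In all these arguments one must know that certain elements satisfy the braid relations, and that there are no further relations.

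Our aim is to prove Rostam's theorem without either piece of information. The idea is to \emph{leave the braid relations out of the ambient algebra}. We replace the symmetric group by the group generated by involutions $\theta_1,\dots,\theta_{n-1}$ with no other relation. In the corresponding skew group algebra, the generators of either presentation have the form $r_{a,a+1}+\theta_a\lambda_{a,a+1}$, and the first cubic braid relator is equal to
\[
(\theta_1\theta_2\theta_1-\theta_2\theta_1\theta_2)\,\lambda_{12}\lambda_{13}\lambda_{23}.
\]
The theorem then comes down to the fact that the ratio of the two functions $\lambda$ is an invertible power series. A single expansion with eight terms serves for both directions, all residues, all $d$ and the degenerate case. We need no basis theorem or faithful representation for the Hecke and quiver Hecke algebras, no reduced expressions in the symmetric group, and no reduction to $d=1$. Only elementary algebra is used without proof.

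Several ingredients are borrowed. Intertwiners with rational coefficients, and their rescaling, go back to Lusztig \cite{Lu}. The substitution is, up to a normalisation, that of \cite{BrKl, Ro}. Describing Hecke and quiver Hecke relations together through an element $r$ is the point of view of Minets \cite{Mi}, who uses it to study PBW bases; our cubic identity \eqref{eq:cubic} is a form of a special case of the formulas in his main theorem. What we add is the comparison of the relators before they are imposed (Theorem~\ref{thm:change}), which can be applied directly inside the cyclotomic algebras.

The paper is arranged as follows. Section~\ref{sec:setting} defines the two algebras and locates the eigenvalues of their commuting generators. Section~\ref{sec:change} proves the general change of generators, and Section~\ref{sec:data} shows that both presentations fall within its scope. The isomorphism is Theorem~\ref{thm:main} in Section~\ref{sec:iso}, and Section~\ref{sec:degenerate} gives its degenerate version. In Section~\ref{sec:comparison} we recover the exact formulas of \cite{Ro}.

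\section{Setting}
\label{sec:setting}

Fix integers $d,n\geq 1$, a field $F$ and a primitive $d$th root of unity $\xi\in F$. All algebras and homomorphisms are unital and over $F$. Outside Section~\ref{sec:degenerate}, we fix $q\in F\setminus\{0,1\}$ of multiplicative order $e\leq\infty$. Put $I\coloneqq\mathbb{Z}/e\mathbb{Z}$, or $I\coloneqq\mathbb{Z}$ if $e=\infty$, so that the $q^i$ for $i\in I$ are distinct. Let $\bL=(\Lambda_i)_{i\in I}$ be a finitely supported family of non-negative integers.

Put $K\coloneqq I\times\{1,\dots,d\}$. The entries of $\bk\in K^n$ are always written $k_a=(i_a,j_a)$. The symmetric group $\Sn$ acts on $K^n$ by $(w\cdot\bk)_{w(a)}=k_a$. We write $s_{ab}$ for the transposition of $a$ and $b$, and $s_a\coloneqq s_{a,a+1}$. The notation $\alpha\models_K n$ means that $\alpha=(\alpha_k)_{k\in K}$ is a family of non-negative integers with sum $n$. The orbit $K^\alpha\subseteq K^n$ consists of the tuples in which each $k$ occurs $\alpha_k$ times.

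\subsection{Cyclotomic Yokonuma--Hecke algebras}

The algebra $\Y=\widehat{\Y}^{\bL}_{d,n}(q)$ has generators $g_1,\dots,g_{n-1},t_1,\dots,t_n,X_1$. With $e_a\coloneqq\frac1d\sum_{j=1}^d t_a^jt_{a+1}^{-j}$, its relations are:
\begin{gather}
\label{Y:t}
t_a^d=1,\qquad t_at_b=t_bt_a,\qquad t_bg_a=g_at_{s_a(b)},\\
\label{Y:quad}
g_a^2=q+(q-1)g_ae_a,\\
\label{Y:braid}
g_ag_b=g_bg_a\quad(|a-b|>1),\qquad g_ag_{a+1}g_a=g_{a+1}g_ag_{a+1},\\
\label{Y:X}
X_1g_1X_1g_1=g_1X_1g_1X_1,\qquad X_1g_a=g_aX_1\quad(a>1),\qquad X_1t_b=t_bX_1,\\
\label{Y:cyc}
\prod_{i\in I}(X_1-q^i)^{\Lambda_i}=0.
\end{gather}
By \eqref{Y:t}, the element $e_a$ is an idempotent commuting with $g_a$. Set $X_{a+1}\coloneqq q^{-1}g_aX_ag_a$. The next lemma is standard (see \cite{ChPA}).

\begin{lemma}
\label{lem:bernstein}
The elements $t_1,\dots,t_n,X_1,\dots,X_n$ commute pairwise, and:
\begin{equation}
\label{Y:gX}
g_aX_b=X_bg_a\quad(b\neq a,a+1),\qquad
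g_aX_{a+1}-X_ag_a=X_{a+1}g_a-g_aX_a=(q-1)e_aX_{a+1}.
\end{equation}
\end{lemma}

\begin{proof}
The $t_b$ commute with $X_a$ by induction on $a$. Applying \eqref{Y:quad} to $qg_aX_{a+1}=g_a^2X_ag_a$ and $qX_{a+1}g_a=g_aX_ag_a^2$ gives the last two equalities.

Up to a scalar, $X_b$ is a word in $X_1,g_1,\dots,g_{b-1}$, so it commutes with $g_a$ if $b<a$. The case $b=a+2$ follows from
\[
g_a(g_{a+1}g_aX_ag_ag_{a+1})=g_{a+1}g_aX_ag_{a+1}g_ag_{a+1}=(g_{a+1}g_aX_ag_ag_{a+1})g_a,
\]
and the case $b>a+2$ by induction. Finally, \eqref{Y:X} shows that $X_1$ commutes with $X_2$, and then with every $X_b$. For $a<b$, the element $X_b$ therefore commutes with $X_1,g_1,\dots,g_{a-1}$, hence with $X_a$.
\end{proof}

\subsection{Cyclotomic quiver Hecke algebras}

Let $\Gamma$ be the quiver with vertex set $K$ and one arrow from each $(i,j)$ to $(i+1,j)$. If $m_{k,k'}\in\{0,1\}$ is the number of arrows from $k$ to $k'$, put:
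\[
Q_{k,k}\coloneqq0,\qquad Q_{k,k'}(u,v)\coloneqq(v-u)^{m_{k,k'}}(u-v)^{m_{k',k}}\quad(k\neq k').
\]
Let $\Omega$ be a finite $\Sn$-stable subset of $K^n$. The algebra $\H=\H^{\bL}_\Omega(\Gamma)$ has generators $e(\bk)$ for $\bk\in\Omega$, together with $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The $e(\bk)$ are orthogonal idempotents with sum $1$, the $y_a$ commute with them and with each other, and:
\begin{gather}
\label{H:e}
\psi_ae(\bk)=e(s_a\cdot\bk)\psi_a,\qquad \psi_ay_b=y_b\psi_a\quad(b\neq a,a+1),\\
\label{H:y}
(\psi_ay_{a+1}-y_a\psi_a)e(\bk)=(y_{a+1}\psi_a-\psi_ay_a)e(\bk)=\delta_{k_a,k_{a+1}}e(\bk),\\
\label{H:quad}
\psi_a^2e(\bk)=Q_{k_a,k_{a+1}}(y_a,y_{a+1})e(\bk),\qquad \psi_a\psi_b=\psi_b\psi_a\quad(|a-b|>1),\\
\label{H:braid}
(\psi_a\psi_{a+1}\psi_a-\psi_{a+1}\psi_a\psi_{a+1})e(\bk)
=\delta_{k_a,k_{a+2}}\frac{Q_{k_a,k_{a+1}}(y_a,y_{a+1})-Q_{k_a,k_{a+1}}(y_{a+2},y_{a+1})}{y_{a+2}-y_a}e(\bk),\\
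\label{H:cyc}
y_1^{\Lambda_{i_1}}e(\bk)=0.
\end{gather}
For $\Omega=K^\alpha$ this is the cyclotomic quiver Hecke algebra $\H^{\bL}_\alpha(\Gamma)$.

\subsection{Eigenvalues and idempotents}

The usual intertwiner argument applies to both algebras in the following form.

\begin{lemma}
\label{lem:spectrum}
Let $z,z',h,\beta,\kappa$ be commuting elements of an algebra and put $D\coloneqq z'-z$. Suppose that an element $\tau$ satisfies $\tau z=z'\tau-h$ and $\tau^2=\beta\tau+\kappa$. If $p$ is a polynomial over $F$ with $p(z)=0$, then:
\[
p(z')(\kappa D^2+\beta Dh-h^2)=0.
\]
\end{lemma}

\begin{proof}
We have $(D\tau-h)z=z'(D\tau-h)$, so $p(z')(D\tau-h)=(D\tau-h)p(z)=0$. Thus $p(z')D\tau=p(z')h$, and using this twice gives $p(z')D^2\tau^2=p(z')h^2$. Now multiply the quadratic relation on the left by $p(z')D^2$.
\end{proof}

The two parts of the next statement are known; compare \cite[Lemma 5.2]{CuWa} and \cite[Lemma 2.1]{BrKl}.

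\begin{proposition}
\label{prop:spectrum}
Each $X_a\in\Y$ is annihilated by a non-zero polynomial whose roots are all powers of $q$. Each $y_a\in\H$ is nilpotent.
\end{proposition}

\begin{proof}
We use induction on $a$, starting from \eqref{Y:cyc} and \eqref{H:cyc}.

Let $p$ be such a polynomial for $X_a$, with set of roots $R$. Apply Lemma~\ref{lem:spectrum} to $\tau=g_a$, with $h=(q-1)e_aX_{a+1}$, $\beta=(q-1)e_a$ and $\kappa=q$. Here:
\[
\kappa D^2+\beta Dh-h^2=q(X_{a+1}-X_a)^2(1-e_a)+(X_{a+1}-qX_a)(qX_{a+1}-X_a)e_a,
\]
so $p(X_{a+1})(X_{a+1}-X_a)^2(X_{a+1}-qX_a)(qX_{a+1}-X_a)=0$. Every prime ideal of the commutative algebra generated by $X_a$ and $X_{a+1}$ therefore contains $X_{a+1}-c$ for some $c\in R\cup qR\cup q^{-1}R$. Hence the product of these finitely many elements $X_{a+1}-c$ is nilpotent.

Suppose that $y_a^N=0$ and apply the lemma to $\tau=\psi_a$, reading $h$, $\beta=0$ and $\kappa$ from \eqref{H:y} and \eqref{H:quad}. For each $\bk$ we have $(\kappa D^2-h^2)e(\bk)=\pm D^me(\bk)$ with $0\leq m\leq4$. Thus $y_{a+1}^N(y_{a+1}-y_a)^4=0$, so $y_{a+1}^{N+4}\in y_aF[y_a,y_{a+1}]$ is nilpotent.
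\end{proof}

For $\bk\in K^n$, let $e(\bk)\in\Y$ be the product over $a$ of the spectral idempotents of $X_a$ at $q^{i_a}$ and of $t_a$ at $\xi^{j_a}$. It projects any $\Y$-module onto the corresponding simultaneous generalised eigenspace. The $e(\bk)$ are polynomials in the $X_a$ and $t_a$. They are orthogonal idempotents, almost all zero, with sum $1$. We have $t_ae(\bk)=\xi^{j_a}e(\bk)$, and the commuting elements
\begin{equation}
\label{eq:y}
y_a\coloneqq\sum_{\bk}(1-q^{-i_a}X_a)e(\bk)
\end{equation}
of $\Y$ are nilpotent. For $\alpha\models_K n$ we put $e(\alpha)\coloneqq\sum_{\bk\in K^\alpha}e(\bk)$ and $\widehat{\Y}^{\bL}_\alpha(q)\coloneqq e(\alpha)\Y$. That $e(\alpha)$ is central will be part of Theorem~\ref{thm:main}.

\section{A change of generators}
\label{sec:change}

In this section $L$ is any commutative algebra on which $\Sn$ acts by automorphisms, and $B$ is a stable subalgebra. A \emph{$B$-ring} is an algebra $A$ with a homomorphism $B\to A$, which need be neither injective nor central. The image of $f\in B$ is still written $f$. A family $(u_{ab})$ in $L$, indexed by pairs of distinct elements of $\{1,\dots,n\}$, is \emph{equivariant} if $w(u_{ab})=u_{w(a)w(b)}$ for all $w\in\Sn$. We then abbreviate $u_{a,a+1}$ to $u_a$.

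\subsection{Statement}

\begin{definition}
\label{def:datum}
A \emph{datum} is a pair $(r,\lambda)$ of equivariant families $r_{ab}\in L$ and $\lambda_{ab}\in L^\times$ such that, for all distinct indices:
\begin{enumerate}[(i)]
\item the elements $\beta_{ab}\coloneqq r_{ab}+r_{ba}$ and $\kappa_{ab}\coloneqq\lambda_{ab}\lambda_{ba}-r_{ab}r_{ba}$ lie in $B$;
\item $r_{ab}(f-s_{ab}(f))\in B$ for all $f\in B$;
\item $r_{ab}r_{bc}=r_{ac}(r_{bc}-r_{ba})=r_{ac}(r_{ab}-r_{cb})$.
\end{enumerate}
\end{definition}

Condition (iii) consists of the associative Yang--Baxter equations which appear in \cite{Mi}. Given a datum, put:
\[
\partial_a(f)\coloneqq r_a(f-s_a(f))\quad(f\in B),\qquad \omega_a\coloneqq r_{a,a+2}(\kappa_a-\kappa_{a+1}).
\]
These lie in $B$ by (ii), since $\kappa_{a+1}=s_{a,a+2}(\kappa_a)$. The \emph{relations of $(r,\lambda)$} are the following conditions on elements $\tau_1,\dots,\tau_{n-1}$ of a $B$-ring:
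\begin{align}
\tau_af&=s_a(f)\tau_a+\partial_a(f)\qquad(f\in B),\tag{R1}\label{R1}\\
\tau_a^2&=\beta_a\tau_a+\kappa_a,\tag{R2}\label{R2}\\
\tau_a\tau_b-\tau_b\tau_a&=0\qquad(|a-b|>1),\tag{R3}\label{R3}\\
\tau_a\tau_{a+1}\tau_a-\tau_{a+1}\tau_a\tau_{a+1}-\omega_a&=0.\tag{R4}\label{R4}
\end{align}

\begin{theorem}
\label{thm:change}
Let $(r,\lambda)$ and $(r',\lambda')$ be data such that:
\[
U_{ab}\coloneqq\lambda'_{ab}/\lambda_{ab}\in B^\times,\qquad P_{ab}\coloneqq r_{ab}U_{ab}-r'_{ab}\in B.
\]
Elements $\tau_a$ of a $B$-ring satisfy the relations of $(r,\lambda)$ if and only if the elements $\tau_aU_a-P_a$ satisfy the relations of $(r',\lambda')$.
\end{theorem}

\subsection{The algebra without braid relations}

Let $W\coloneqq\langle\theta_1,\dots,\theta_{n-1}\mid\theta_a^2=1\rangle$. Each element of $W$ is represented by exactly one \emph{reduced} word, meaning a word with no two equal adjacent letters. The skew group algebra $L\rtimes W$ is the free left $L$-module on $W$, with $\theta_af=s_a(f)\theta_a$ for $f\in L$. Given a datum $(r,\lambda)$, put:
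\[
\phi_a\coloneqq\theta_a\lambda_a,\qquad T_a\coloneqq r_a+\phi_a,
\]
and let $\cF\subseteq L\rtimes W$ be the subalgebra generated by $B$ and the $T_a$. We have:
\begin{equation}
\label{eq:phi}
\phi_af=s_a(f)\phi_a\quad(f\in L),\qquad \phi_a^2=\kappa_a+r_{a,a+1}r_{a+1,a}.
\end{equation}

\begin{lemma}
\label{lem:free}
The $B$-ring $\cF$ is presented by the generators $T_a$ and the relations \eqref{R1} and \eqref{R2}.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} we have $T_af-s_a(f)T_a=\partial_a(f)$ and $T_a^2=r_a^2+\beta_a\phi_a+\phi_a^2=\beta_aT_a+\kappa_a$. So the $B$-ring presented by \eqref{R1} and \eqref{R2} maps onto $\cF$. It is spanned as a left $B$-module by the reduced words, because \eqref{R1} moves coefficients to the left and \eqref{R2} shortens any other word. The image $T_{a_1}\cdots T_{a_m}$ of a reduced word is $u\,\theta_{a_1}\cdots\theta_{a_m}$ with $u\in L^\times$, plus an $L$-linear combination of shorter elements of $W$. These images are thus linearly independent over $L$, and the map is injective.
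\end{proof}

\begin{lemma}
\label{lem:relators}
In $L\rtimes W$ we have:
\begin{align}
\label{eq:far}
T_aT_b-T_bT_a&=(\theta_a\theta_b-\theta_b\theta_a)\lambda_a\lambda_b\qquad(|a-b|>1),\\
\label{eq:cubic}
T_aT_{a+1}T_a-T_{a+1}T_aT_{a+1}-\omega_a&=(\theta_a\theta_{a+1}\theta_a-\theta_{a+1}\theta_a\theta_{a+1})\lambda_a\lambda_{a,a+2}\lambda_{a+1}.
\end{align}
\end{lemma}

\begin{proof}
If $|a-b|>1$ then $\theta_a$ commutes with $r_b$ and $\lambda_b$, which gives \eqref{eq:far}. For \eqref{eq:cubic}, write $1,2,3$ for $a,a+1,a+2$. Expanding with \eqref{eq:phi}, we find:
\begin{align*}
T_1T_2T_1&=\phi_1\phi_2\phi_1+r_{13}\kappa_{12}+r_{23}\phi_1\phi_2+r_{12}\phi_2\phi_1+r_{12}r_{13}\phi_2+[r_{12}r_{23}+r_{13}r_{21}](\phi_1+r_{12}),\\
T_2T_1T_2&=\phi_2\phi_1\phi_2+r_{13}\kappa_{23}+r_{23}\phi_1\phi_2+r_{12}\phi_2\phi_1+r_{13}r_{23}\phi_1+[r_{12}r_{23}+r_{13}r_{32}](\phi_2+r_{23}).
\end{align*}
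By Definition~\ref{def:datum}(iii), the square brackets are equal to $r_{13}r_{23}$ and $r_{12}r_{13}$ respectively. The two right-hand sides therefore agree except for their first two terms, and the left-hand side of \eqref{eq:cubic} is $\phi_1\phi_2\phi_1-\phi_2\phi_1\phi_2$. In each of these products, moving the coefficients to the right produces $\lambda_{12}\lambda_{13}\lambda_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
Exchanging the two data replaces $(U,P)$ by $(U^{-1},-PU^{-1})$ and inverts the substitution, so one implication suffices. Suppose that elements $\tau_a$ of a $B$-ring $A$ satisfy the relations of $(r,\lambda)$. Lemma~\ref{lem:free} gives a homomorphism of $B$-rings $\pi:\cF\to A$ with $\pi(T_a)=\tau_a$. The elements attached to the second datum are:
\[
T'_a=r'_a+\theta_a\lambda'_a=T_aU_a-P_a\in\cF.
\]
By Lemma~\ref{lem:free} they satisfy \eqref{R1} and \eqref{R2} for $(r',\lambda')$, hence so do their images $\tau_aU_a-P_a$. By Lemma~\ref{lem:relators}, the left-hand sides of \eqref{R3} and \eqref{R4} for the $T'_a$ are those for the $T_a$, multiplied on the right by $U_aU_b$ and $U_aU_{a,a+2}U_{a+1}$ respectively. These factors belong to $B$, so the products lie in the kernel of $\pi$.
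\end{proof}

\section{Quiver Hecke and Yokonuma--Hecke generators}
\label{sec:data}

We now choose $B$, $L$ and two data whose relations are those of Section~\ref{sec:setting}.

\subsection{Definition of the two data}

For a finite $\Sn$-stable subset $\Omega\subseteq K^n$, let:
\[
B\coloneqq\prod_{\bk\in\Omega}F[[y_1,\dots,y_n]]\ \subseteq\ L\coloneqq\prod_{\bk\in\Omega}\operatorname{Frac}F[[y_1,\dots,y_n]].
\]
We write $e(\bk)$ for the identity of the factor $\bk$. The group $\Sn$ acts by $w(y_a)=y_{w(a)}$ and $w(e(\bk))=e(w\cdot\bk)$. \emph{We describe an element of $L$ by giving its component at each $\bk$.} For instance, we define elements of $B$ by:
\[
X_a\coloneqq q^{i_a}(1-y_a),\qquad t_a\coloneqq\xi^{j_a}.
\]
Then $w(X_a)=X_{w(a)}$ and $w(t_a)=t_{w(a)}$, and $e_a$ has components $\delta_{j_a,j_{a+1}}$. For $m\in\{0,1\}$, we see from the constant term that:
\begin{equation}
\label{eq:key}
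q^mX_b-X_a\ \text{ is }\
\begin{cases}
q^{i_a}(y_a-y_b)&\text{if }i_a=i_b+m,\\
\text{an invertible power series}&\text{otherwise.}
\end{cases}
\end{equation}
The quiver Hecke datum and the Yokonuma--Hecke datum are, respectively:
\begin{align*}
(r_{ab},\lambda_{ab})&\coloneqq
\begin{dcases}
\Bigl(\frac1{y_b-y_a},\frac1{y_b-y_a}\Bigr)&\text{if }k_a=k_b,\\
(0,\,y_a-y_b)&\text{if }k_a=(i_b+1,j_b),\\
(0,1)&\text{otherwise,}
\end{dcases}\\
(r'_{ab},\lambda'_{ab})&\coloneqq
\begin{dcases}
\Bigl(\frac{(q-1)X_b}{X_b-X_a},\frac{qX_b-X_a}{X_b-X_a}\Bigr)&\text{if }j_a=j_b,\\
(0,q)&\text{if }j_a<j_b,\\
(0,1)&\text{if }j_a>j_b.
\end{dcases}
\end{align*}
Observe that $\lambda'_{ab}=1+r'_{ab}$ when $j_a=j_b$.

\begin{lemma}
\label{lem:data}
Both pairs are data, and:
\[
\beta_{ab}=0,\qquad\kappa_{ab}=Q_{k_a,k_b}(y_a,y_b),\qquad\beta'_{ab}=(q-1)\delta_{j_a,j_b},\qquad\kappa'_{ab}=q.
\]
\end{lemma}

\begin{proof}
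The families are equivariant, and no component of $\lambda_{ab}$ or $\lambda'_{ab}$ is zero. The four formulas are read off from the definitions, with $\kappa'_{ab}=1+\beta'_{ab}$ when $j_a=j_b$. They give (i).

If $k_a\neq k_b$, then $r_{ab}$ and $r'_{ab}$ are power series by \eqref{eq:key}. If $k_a=k_b$, they become power series after multiplication by $y_b-y_a$. In this case $s_{ab}$ fixes $\bk$, so the component of $f-s_{ab}(f)$ is divisible by $y_b-y_a$. This gives (ii).

The three expressions in (iii) vanish unless $k_a=k_b=k_c$ for the first pair, or $j_a=j_b=j_c$ for the second. In the remaining case, both parentheses in (iii) are equal to $r_{ab}+r_{bc}$, respectively to $r'_{ab}+r'_{bc}-(q-1)$. So (iii) is equivalent to:
\[
\frac1{r_{ac}}=\frac1{r_{ab}}+\frac1{r_{bc}},\qquad\text{respectively}\qquad
1-\frac{q-1}{r'_{ac}}=\Bigl(1-\frac{q-1}{r'_{ab}}\Bigr)\Bigl(1-\frac{q-1}{r'_{bc}}\Bigr).
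\]
These hold because $1/r_{ab}=y_b-y_a$ and $1-(q-1)/r'_{ab}=X_a/X_b$.
\end{proof}

\begin{lemma}
\label{lem:unit}
The two data satisfy the hypotheses of Theorem~\ref{thm:change}.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, and since $r_{ab}U_{ab}=\lambda'_{ab}=1+r'_{ab}$ when $k_a=k_b$, we have:
\begin{equation}
\label{eq:UP}
U_{ab}=
\begin{cases}
q^{-i_a}(X_a-qX_b)&\text{if }k_a=k_b,\\
q^{i_a}/(X_b-X_a)&\text{if }k_a=(i_b+1,j_b),\\
\lambda'_{ab}&\text{otherwise,}
\end{cases}
\qquad
P_{ab}=
\begin{cases}
1&\text{if }k_a=k_b,\\
-r'_{ab}&\text{otherwise.}
\end{cases}
\end{equation}
As $0\neq1$ in $I$, a second use of \eqref{eq:key} shows that $U_{ab}\in B^\times$ and $P_{ab}\in B$.
\end{proof}

\subsection{Identification of the defining relations}
\label{subsec:dictionary}

For the quiver Hecke datum we have $\partial_a(e(\bk))=0$, since $r_a$ is supported on the tuples fixed by $s_a$. Moreover $\partial_a(y_{a+1})=-\partial_a(y_a)=\delta_{k_a,k_{a+1}}$. For the Yokonuma--Hecke datum we have $\partial'_a(t_b)=0$ and $\partial'_a(X_{a+1})=-\partial'_a(X_a)=(q-1)e_aX_{a+1}$. Together with Lemma~\ref{lem:data} and the symmetry $Q_{k,k'}(u,v)=Q_{k',k}(v,u)$, this gives the following dictionary in any $B$-ring.
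\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
datum&$\tau_a$&subset $G\subseteq B$&\eqref{R1} for $f\in G$&\eqref{R2}--\eqref{R4}\\
\hline
$(r,\lambda)$&$\psi_a$&all $e(\bk)$ and $y_b$&\eqref{H:e}, \eqref{H:y}&\eqref{H:quad}, \eqref{H:braid}\\
$(r',\lambda')$&$g_a$&all $t_b$ and $X_b$&last relation of \eqref{Y:t}, \eqref{Y:gX}&\eqref{Y:quad}, \eqref{Y:braid}
\end{tabular}
\end{center}

It remains to pass from $G$ to $B$. Let $\m$ be the ideal of $B$ generated by $y_1,\dots,y_n$. We call a homomorphism $B\to A$ \emph{continuous} if it kills a power of $\m$.

\begin{lemma}
\label{lem:density}
Take the datum and the set $G$ from either row of the table.
\begin{enumerate}[(i)]
\item Two continuous homomorphisms $B\to A$ which agree on $G$ are equal.
\item If $B\to A$ is continuous and $\tau_a\in A$ satisfies \eqref{R1} for all $f\in G$, then it does so for all $f\in B$.
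\end{enumerate}
\end{lemma}

\begin{proof}
The set $G$ generates the finite-dimensional algebra $B/\m^N$ for every $N$. For the first row this is clear. For the second, the $e(\bk)$ are the simultaneous spectral idempotents of the $X_a$ and $t_a$ in $B/\m^N$, and the $y_a$ are then given by formula \eqref{eq:y}. This proves (i).

The rule $\partial_a(ff')=\partial_a(f)f'+s_a(f)\partial_a(f')$ shows that the elements $f$ satisfying \eqref{R1} form a subalgebra of $B$. It also shows that $\partial_a(\m^{N+1})\subseteq\m^N$, so this subalgebra contains a power of $\m$. Since it contains $G$, it is the whole of $B$.
\end{proof}

Finally, the component of $X_1-q^i$ at $\bk$ is $-q^iy_1$ if $i=i_1$, and is invertible otherwise. Hence:
\begin{equation}
\label{eq:cyc}
\prod_{i\in I}(X_1-q^i)^{\Lambda_i}\ \in\ B^\times\cdot\sum_{\bk\in\Omega}y_1^{\Lambda_{i_1}}e(\bk),
\end{equation}
and the cyclotomic relations \eqref{Y:cyc} and \eqref{H:cyc} are equivalent in any $B$-ring.

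\section{Isomorphism theorem}
\label{sec:iso}

\subsection{Statement}

In the following statement, the power series $U_a$ and $P_a$ of \eqref{eq:UP} are evaluated, on each $e(\bk)$, at the nilpotent elements $y_a$ and $y_{a+1}$.

\begin{theorem}[{\cite[Theorem 4.1]{Ro}}]
\label{thm:main}
Let $\alpha\models_K n$. The idempotent $e(\alpha)$ is central in $\widehat{\Y}^{\bL}_{d,n}(q)$, and there is an algebra isomorphism
\[
\H^{\bL}_\alpha(\Gamma)\overset{\sim}{\longrightarrow}\widehat{\Y}^{\bL}_\alpha(q),\qquad
e(\bk)\mapsto e(\bk),\quad y_a\mapsto y_ae(\alpha),\quad\psi_a\mapsto(g_a+P_a)U_a^{-1}e(\alpha).
\]
Its inverse is given by:
\[
t_ae(\alpha)\mapsto\sum_{\bk\in K^\alpha}\xi^{j_a}e(\bk),\qquad
X_ae(\alpha)\mapsto\sum_{\bk\in K^\alpha}q^{i_a}(1-y_a)e(\bk),\qquad
g_ae(\alpha)\mapsto\psi_aU_a-P_a.
\]
\end{theorem}

Summing over $\alpha$ yields $\widehat{\Y}^{\bL}_{d,n}(q)\simeq\bigoplus_{\alpha\models_K n}\H^{\bL}_\alpha(\Gamma)$, with finitely many non-zero summands. As noted in \cite{Ro}, the left-hand side is therefore graded, and depends on $q$ only through $e$.

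\subsection{Proof}
\label{subsec:proof}

Choose a finite $\Sn$-stable set $\Omega$ containing $K^\alpha$ and every $\bk$ with $e(\bk)\neq0$ in $\Y$, and let $\H=\H^{\bL}_\Omega(\Gamma)$. By Proposition~\ref{prop:spectrum}, the $y_a$ are nilpotent in both algebras. Evaluation at the $y_a$ and $e(\bk)$ thus defines continuous homomorphisms
\[
\iota_\Y:B\to\Y,\qquad\iota_\H:B\to\H,
\]
which make $\Y$ and $\H$ into $B$-rings. The first one sends $X_a,t_a\in B$ to $X_a,t_a\in\Y$. By the table of \S\ref{subsec:dictionary} and Lemmas~\ref{lem:bernstein} and \ref{lem:density}(ii), the $g_a\in\Y$ satisfy the relations of $(r',\lambda')$ and the $\psi_a\in\H$ satisfy those of $(r,\lambda)$. Lemma~\ref{lem:unit} allows us to apply Theorem~\ref{thm:change} in each algebra.

\paragraph*{Quiver Hecke generators of $\Y$.}
The elements $(g_a+P_a)U_a^{-1}\in\Y$ satisfy the relations of $(r,\lambda)$, hence \eqref{H:e}--\eqref{H:braid}. Relation \eqref{H:cyc} holds in $\Y$ by \eqref{eq:cyc}. We obtain a homomorphism $\rho:\H\to\Y$ with $\rho\circ\iota_\H=\iota_\Y$ and $\rho(\psi_a)=(g_a+P_a)U_a^{-1}$.

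\paragraph*{Yokonuma--Hecke generators of $\H$.}
The elements $g_a\coloneqq\psi_aU_a-P_a\in\H$ satisfy the relations of $(r',\lambda')$. Together with the images of $X_b,t_b\in B$, they thus satisfy \eqref{Y:t}--\eqref{Y:braid} and \eqref{Y:gX}. In particular:
\begin{equation}
\label{eq:gXg}
g_aX_ag_a=X_{a+1}\bigl(g_a-(q-1)e_a\bigr)g_a=qX_{a+1}.
\end{equation}
Since $B$ is commutative, \eqref{Y:X} follows. Relation \eqref{Y:cyc} holds in $\H$ by \eqref{eq:cyc}. We obtain a homomorphism $\sigma:\Y\to\H$ sending $g_a$, $t_a$ and $X_1$ to $\psi_aU_a-P_a$, $\iota_\H(t_a)$ and $\iota_\H(X_1)$. By \eqref{eq:gXg} it sends every $X_a$ to $\iota_\H(X_a)$, so $\sigma\circ\iota_\Y=\iota_\H$ by Lemma~\ref{lem:density}(i).

\paragraph*{Conclusion.}
Both $\rho$ and $\sigma$ are homomorphisms of $B$-rings, and the substitutions $\psi_a\mapsto(g_a+P_a)U_a^{-1}$ and $g_a\mapsto\psi_aU_a-P_a$ undo each other. Hence $\rho$ and $\sigma$ are inverse isomorphisms.

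In $\H$, the idempotent $e(\alpha)=\sum_{\bk\in K^\alpha}e(\bk)$ is central by \eqref{H:e}. The algebra $e(\alpha)\H$ is the quotient of $\H$ by the $e(\bk)$ with $\bk\notin K^\alpha$, which is $\H^{\bL}_\alpha(\Gamma)$. Applying $\rho$, we conclude that $e(\alpha)$ is central in $\Y$ and that $\H^{\bL}_\alpha(\Gamma)\simeq e(\alpha)\Y$ through the stated formulas.\qed

\section{Degenerate case}
\label{sec:degenerate}

Let now $q=1$ and let $I$ be the image of $\mathbb{Z}$ in $F$. The set $K$, the quiver $\Gamma$ and the algebras $\H^{\bL}_\alpha(\Gamma)$ are built from $I$ as before. The degenerate algebra $\widehat{\Y}^{\bL}_{d,n}(1)$ of \cite[\S 5.1]{Ro} is generated by $g_1,\dots,g_{n-1}$ and by pairwise commuting elements $t_1,\dots,t_n,x_1,\dots,x_n$. Its relations are \eqref{Y:t}--\eqref{Y:braid} with $q=1$, and:
\[
g_ax_{a+1}=x_ag_a+e_a,\qquad g_ax_b=x_bg_a\quad(b\neq a,a+1),\qquad\prod_{i\in I}(x_1-i)^{\Lambda_i}=0.
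\]
Conjugating the first of these by $g_a$ gives $g_ax_a=x_{a+1}g_a-e_a$. If $p(x_a)=0$, Lemma~\ref{lem:spectrum} yields $p(x_{a+1})(D^2-e_a)=0$ with $D=x_{a+1}-x_a$, hence $p(x_{a+1})D^2(D^2-1)=0$. As in Proposition~\ref{prop:spectrum}, each $x_a$ is then annihilated by a non-zero polynomial with all its roots in $I$. We define $e(\bk)$ and $e(\alpha)$ using the eigenvalues $i_a$ of $x_a$ and $\xi^{j_a}$ of $t_a$, and put $y_a\coloneqq\sum_{\bk}(x_a-i_a)e(\bk)$.

\begin{theorem}[{\cite[\S 5]{Ro}}]
For every $\alpha\models_K n$, the idempotent $e(\alpha)$ is central and $\H^{\bL}_\alpha(\Gamma)\simeq e(\alpha)\widehat{\Y}^{\bL}_{d,n}(1)$.
\end{theorem}

\begin{proof}
Keep $B$, $L$ and $(r,\lambda)$, and replace $X_a\in B$ by $x_a\coloneqq i_a+y_a$. Put:
\[
(r'_{ab},\lambda'_{ab})\coloneqq
\begin{dcases}
\Bigl(\frac1{x_b-x_a},\frac{x_b+1-x_a}{x_b-x_a}\Bigr)&\text{if }j_a=j_b,\\
(0,1)&\text{otherwise.}
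\end{dcases}
\]
In place of \eqref{eq:key}, the series $x_b+m-x_a$ equals $y_b-y_a$ if $i_a=i_b+m$, and is invertible otherwise. We have $\beta'_{ab}=0$ and $\kappa'_{ab}=1$. Condition (ii) of Definition~\ref{def:datum} follows as in Lemma~\ref{lem:data}, and (iii) reduces to $x_c-x_a=(x_b-x_a)+(x_c-x_b)$. So $(r',\lambda')$ is a datum.

In the three cases of \eqref{eq:UP}, the ratio $U_{ab}$ is now $1+y_b-y_a$, $(x_a-x_b)^{-1}$ and $\lambda'_{ab}$, which are invertible power series. The formula for $P_{ab}$ is unchanged, so $P_{ab}\in B$ and Theorem~\ref{thm:change} applies.

The relations \eqref{R1} for the $t_b$ and $x_b$, together with \eqref{R2}--\eqref{R4}, amount to the defining relations of $\widehat{\Y}^{\bL}_{d,n}(1)$ which involve the $g_a$. Lemma~\ref{lem:density} and \eqref{eq:cyc} hold, with the same proofs, when $X_a$ and $q^i$ are replaced by $x_a$ and $i$. The argument of \S\ref{subsec:proof} now gives the result. The step \eqref{eq:gXg} is not needed, since all the $x_a$ are generators.
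\end{proof}

\section{Comparison with the original isomorphism}
\label{sec:comparison}

We return to $q\neq1$. The maps of \cite[\S\S 2.1, 3.1]{Ro} have the same form as those of Theorem~\ref{thm:main}, with the same $P_a$, but with $U_a$ replaced by $U_aV_a$, where:
\[
V_{ab}\coloneqq
\begin{cases}
(X_a-X_b)^{-1}&\text{if }(m_{k_a,k_b},m_{k_b,k_a})=(1,0),\\
X_b-X_a&\text{if }(m_{k_a,k_b},m_{k_b,k_a})=(0,1),\\
-1&\text{if }(m_{k_a,k_b},m_{k_b,k_a})=(1,1),\\
1&\text{otherwise.}
\end{cases}
\]
This is an equivariant family in $B^\times$ with $V_{ab}V_{ba}=1$, and $V_{ab}=1$ when $k_a=k_b$. Replacing $\lambda_{ab}$ by $\lambda_{ab}/V_{ab}$ therefore changes neither the relations of $(r,\lambda)$ nor $P_{ab}$, and it turns $U_{ab}$ into $U_{ab}V_{ab}$. With this datum, the proof of \S\ref{subsec:proof} produces exactly Rostam's isomorphism and its inverse. For $d=1$ these are the maps of \cite{BrKl}.

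\begin{thebibliography}{KhLau}
\bibitem[ArKo]{ArKo} S. \textsc{Ariki} and K. \textsc{Koike}, \textit{A Hecke algebra of $(\mathbb{Z}/r\mathbb{Z})\wr\mathfrak{S}_n$ and construction of its irreducible representations}. Adv. Math. \textbf{106} (1994) 216--243.

\bibitem[BrKl]{BrKl} J. \textsc{Brundan} and A. \textsc{Kleshchev}, \textit{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}. Invent. Math. \textbf{178} (2009) 451--484.

\bibitem[ChPA]{ChPA} M. \textsc{Chlouveraki} and L. \textsc{Poulain d'Andecy}, \textit{Markov traces on affine and cyclotomic Yokonuma--Hecke algebras}. Int. Math. Res. Notices (2015) rnv257.

\bibitem[Cu]{Cu} W. \textsc{Cui}, \textit{A categorical equivalence between affine Yokonuma--Hecke algebras and some quiver Hecke algebras}. arXiv:1405.6705.

\bibitem[CuWa]{CuWa} W. \textsc{Cui} and J. \textsc{Wan}, \textit{Modular representations and branching rules for affine and cyclotomic Yokonuma--Hecke algebras}. arXiv:1506.06570v2.

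\bibitem[JaPA]{JaPA} N. \textsc{Jacon} and L. \textsc{Poulain d'Andecy}, \textit{An isomorphism theorem for Yokonuma--Hecke algebras and applications to link invariants}. arXiv:1501.06389.

\bibitem[KhLau]{KhLau} M. \textsc{Khovanov} and A. D. \textsc{Lauda}, \textit{A diagrammatic approach to categorification of quantum groups I}. Represent. Theory \textbf{13} (2009) 309--347.

\bibitem[KoLi]{KoLi} F. \textsc{Kong} and Z.-W. \textsc{Li}, \textit{The Brundan--Kleshchev isomorphism revisited}. arXiv:2102.06473.

\bibitem[Lu]{Lu} G. \textsc{Lusztig}, \textit{Affine Hecke algebras and their graded version}. J. Amer. Math. Soc. \textbf{2} (1989) 599--635.

\bibitem[Mi]{Mi} A. \textsc{Minets}, \textit{Quantum wreath products and Yang--Baxter equations}. arXiv:2609.02765.

\bibitem[PA]{PA} L. \textsc{Poulain d'Andecy}, \textit{Invariants for links from classical and affine Yokonuma--Hecke algebras}. arXiv:1602.05429.

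\bibitem[Ro]{Ro} S. \textsc{Rostam}, \textit{Cyclotomic Yokonuma--Hecke algebras are cyclotomic quiver Hecke algebras}. arXiv:1603.03901.

\bibitem[Rou]{Rou} R. \textsc{Rouquier}, \textit{2-Kac--Moody algebras}. arXiv:0812.5023.

\bibitem[We]{We} B. \textsc{Webster}, \textit{On graded presentations of Hecke algebras and their generalizations}. Algebr. Comb. \textbf{3} (2020) 1--38.

\bibitem[Yo]{Yo} T. \textsc{Yokonuma}, \textit{Sur la structure des anneaux de Hecke d'un groupe de Chevalley fini}. C. R. Acad. Sci. Paris \textbf{264} (1967) 344--347.
\end{thebibliography}
\end{document}
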